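\documentclass[a4paper,british]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{construction}[thm]{Construction}
\newtheorem{obs}[thm]{Observation}
\newtheorem{setting}[thm]{Setting}
\numberwithin{equation}{thm}
\newcommand{\cC}{\mathcal C}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\sL}{\mathscr L}
\newcommand{\what}{\widehat}
\newcommand{\wtilde}{\widetilde}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ram}{ram}
\DeclareMathOperator{\supp}{supp}

\title{Entire curves and the Albanese envelope of a $\cC$-pair}
\author{Claude}
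\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Campana's conjecture on entire curves for projective manifolds that
have enough multivalued one-forms, and the strong Green--Griffiths--Lang
conjecture for $\cC$-pairs with the same property. A single form with purely
transcendental foliation is enough, in any dimension, and the manifold may be
simply connected. Such forms can be invisible to the Albanese of a $\cC$-pair:
we construct manifolds with vanishing Albanese irregularity and arbitrarily
large augmented irregularity, which answers a question of Kebekus and Rousseau.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kebekus and Rousseau introduced the Albanese of a $\cC$-pair in \cite{KR2}. One
of their aims was to extend the Bloch--Ochiai theorem, and so to approach the
following conjecture.

\begin{conj}[Specialness and entire curves, \cite{Cam04}]\label{conj:1}
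A complex projective manifold contains a Zariski dense entire curve if and only
if it is special.
\end{conj}

Their Albanese is built from those morphisms from covers of $X$ to tori for
which \emph{every} pulled back one-form is adapted. The resulting
Bloch--Ochiai theorem, \cite{KR3}, needs more than $\dim X$ such forms,
$q^+_{\Alb}(X,D)>\dim X$. They ask in \cite[Sect.~11.2]{KR2} whether
$q^+_{\Alb}$ can be smaller than the number $q^+$ of all adapted forms, and what
the remaining forms would mean. We show that such forms exist, and that one of
them can suffice to decide Conjecture~\ref{conj:1}.

\subsection{Main results}

Throughout, $(X,D)$ is a projective snc $\cC$-pair with finite multiplicities.
We say that it has \emph{enough adapted forms} if finitely many adapted
one-forms can be found that do not vanish simultaneously on any algebraic curve
through a very general point. The precise condition is
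Definition~\ref{def:enough}. It says that $X$ has a cover whose map to a certain
Abelian variety, the \emph{Albanese envelope}, is generically finite. The
envelope generally carries many one-forms that are not adapted.

\subsubsection{Campana's conjecture}

\begin{thm}[Campana's conjecture for manifolds with enough adapted forms]\label{thm:A}
Let $X$ be a projective manifold such that $(X,0)$ has enough adapted forms.
Then, the following statements are equivalent.
\begin{enumerate}
\item\label{A1} The manifold $X$ is special.
\item\label{A2} There is a Zariski dense entire curve in $X$.
\item\label{A3} There is an entire curve in $X$ that is dense in the Euclidean
topology.
\item\label{A4} A finite \'etale cover of $X$ is birational to an Abelian variety.
\end{enumerate}
\end{thm}

Here are two cases whose statement does not involve covers.

\begin{cor}[Higgs fields and foliations]\label{cor:A}
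Conjecture~\ref{conj:1} holds for a projective manifold $X$ in each of the
following cases.
\begin{enumerate}
\item\label{cA1} There is a Higgs bundle on $X$ whose restriction to every curve
through a very general point is non-nilpotent. No stability and no condition on
Chern classes is required.
\item\label{cA2} There is a pseudo-effective invertible subsheaf of $\Omega^1_X$
whose kernel is not tangent to any curve through a very general point.
\end{enumerate}
\end{cor}

\subsubsection{Pairs of general type}

Theorem~\ref{thm:smt} below is a Second Main Theorem for pairs with enough
adapted forms. It has the following consequence.

\begin{thm}[Strong Green--Griffiths--Lang conjecture]\label{thm:B}
Assume that $(X,D)$ has enough adapted forms and that $K_X+D$ is big. Let $L$ be
ample on $X$. Then, there are a proper algebraic subset $\Xi\subsetneq X$ and a
number $c$ such that the following holds.
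\begin{enumerate}
\item\label{B1} Every non-constant $\cC$-entire curve is contained in $\Xi$.
\item\label{B2} If $C$ is a smooth projective curve and $f:C\to(X,D)$ is a
$\cC$-curve not contained in $\Xi$, then $\deg f^*L\le c\cdot(g(C)+1)$.
\end{enumerate}
\end{thm}

One might hope to combine Theorems~\ref{thm:A} and \ref{thm:B}, and to show that
every \emph{pair} with enough adapted forms and a Zariski dense $\cC$-entire
curve is special. Proposition~\ref{prop:sharp} shows that this would imply the
same for all projective manifolds, and with it the Green--Griffiths conjecture.

\subsubsection{The two irregularities}

\begin{thm}[Strict inequality between the augmented irregularities]\label{thm:C}
Given $n\ge2$ and $q\ge1$, there is a simply connected projective $n$-fold $X$
of general type, with enough adapted forms, such that
\[
q^+_{\Alb}(X,0)=0\quad\text{and}\quad q^+(X,0)=q.
\]
\end{thm}

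The Albanese of these manifolds in the sense of \cite{KR2} is a point, and they
have no non-trivial local systems. Theorems~\ref{thm:A} and \ref{thm:B} apply to
them nonetheless. Proposition~\ref{prop:kummer} gives strict inequality for a
special pair.

\subsection{Earlier work and limitations}

For manifolds of maximal Albanese dimension, Theorems~\ref{thm:A} and
\ref{thm:B} go back to Kawamata \cite{Kaw81}, Noguchi--Winkelmann--Yamanoi
\cite{NWY} and Yamanoi \cite{Yam15}. We use these results. The reduction to them
rests on the fact that the cover defined by a multivalued form ramifies very
little over an entire curve. This idea is Yamanoi's, \cite{Yam10}. It was
developed further by Cadorel--Deng--Yamanoi, \cite[Prop.~6.9]{CDY}, for the
spectral covers of non-Archimedean local systems.
Proposition~\ref{prop:ram} adapts it to arbitrary adapted forms and to
$\cC$-curves. Comparing Kodaira dimensions across a spectral cover goes back to
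Zuo \cite{Zuo}.

The main additional point is Claim~\ref{claim:inertia}, which controls the
action of inertia groups in the absence of any monodromy. It is needed to pass
from manifolds of general type to non-special ones. The examples of
Theorem~\ref{thm:C} follow a construction of Bogomolov and De Oliveira
\cite{BDO}; we add the determination of all adapted forms on all covers.
Kebekus--Rousseau--Touzet \cite{KRT} have shown that special pairs with mild
singularities satisfy $q^+\le\dim X$.

Our results fall short of Conjecture~\ref{conj:1} itself. They say nothing about
manifolds without adapted forms, and we prove no analogue of Faltings' theorem.

\section{Notation and standard facts}

\subsection{Global conventions}

We work over $\bC$ and use the language of \cite{KR1}. A \emph{cover} is a finite
surjection from a normal, irreducible variety. A projective manifold $X$ is
\emph{special} if there is no invertible subsheaf $\sL\subseteq\Omega^p_X$ with
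$\kappa(\sL)\ge p>0$.

\begin{setting}\label{set:main}
Let $X$ be a projective manifold and let $D=\sum(1-1/m_i)\cdot D_i$ be a divisor
with snc support, where the $m_i\ge2$ are integers. Local coordinates $x_i$ are
chosen such that the components of $D$ are among the hyperplanes $\{x_i=0\}$. We
set $m_i=1$ for the other coordinates.
\end{setting}

A \emph{$\cC$-curve} is a holomorphic map $f$ from a Riemann surface to $X$, with
image not contained in $\supp D$, such that every non-zero coefficient of
$f^*D_i$ is at least $m_i$.

\subsection{Adapted forms}

A rational one-form $\omega=\sum b_i\,dx_i$ on a cover of $X$ is \emph{adapted}
if the functions $b_i^{m_i}x_i^{m_i-1}$ are holomorphic. By normality, this can be
checked in codimension one. These forms are the global adapted reflexive
differentials of \cite{KR1}. We identify a form with its pull-backs to higher
covers. The adapted forms then constitute a vector space of dimension
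$q^+(X,D)$. The absolute Galois group of $\bC(X)$ acts on it with finite orbits.

\begin{obs}[Pull-back of adapted forms]\label{obs:pull}
If $x_i$ vanishes to order $k>0$ along a smooth divisor $\{t=0\}$ in some
manifold, then the pull-back of $b_i\,dx_i$ is $O(|t|^{k/m_i-1})$. This has two
consequences.
\begin{enumerate}
\item\label{pull1} Adapted forms are holomorphic, and hence closed, on any
resolution of the cover.
\item\label{pull2} If $f$ is a $\cC$-curve that is not contained in the branch
locus of the cover, and $z$ is a local coordinate on its domain, then all
branches of $f^*\omega/dz$ are locally bounded.
\end{enumerate}
\end{obs}

\subsection{Nevanlinna theory}

Let $\Sigma$ be a connected Riemann surface and $\pi:\Sigma\to\bC$ a proper,
non-constant holomorphic map. Write $\Sigma(t)=\{|\pi|<t\}$. Given a divisor $S$
on $\Sigma$, a holomorphic map $f$ from $\Sigma$ to a projective variety, and a
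Hermitian line bundle $L$ on that variety, set
\begin{align*}
N(r,S)&=\frac1{\deg\pi}\int_1^r\deg S|_{\Sigma(t)}\,\frac{dt}t,\\
T(r,f,L)&=\frac1{\deg\pi}\int_1^r\int_{\Sigma(t)}f^*c_1(L)\,\frac{dt}t.
\end{align*}
We abbreviate $N_\pi(r)=N(r,\ram\pi)$. If $E$ is an effective divisor that does
not contain the image of $f$, then the First Main Theorem gives
$0\le N(r,f^*E)\le T(r,f,E)+O(1)$. The sign $\|$ marks estimates that hold for $r$
outside a set of finite measure.

\begin{fact}[Yamanoi's Second Main Theorem, \cite{Yam15}]\label{fact:Y}
Let $M$ be a projective manifold of maximal Albanese dimension, $E$ a reduced
snc divisor on $M$, $L$ an ample line bundle and $\varepsilon>0$. Then, there
are $\alpha>0$ and a proper algebraic subset $\Xi\subsetneq M$ such that, for
every $\pi:\Sigma\to\bC$ as above and every $f:\Sigma\to M$ with image not
contained in $\Xi\cup E$,
\[
T(r,f,K_M+E)\le N\bigl(r,(f^*E)_{\rm red}\bigr)+\alpha N_\pi(r)
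+\varepsilon T(r,f,L)+O(\log r)\quad\|.
\]
\end{fact}

\subsection{Finite morphisms to Abelian varieties}

\begin{fact}[Kawamata's structure theorem, {\cite[Thm.~13]{Kaw81}}]\label{fact:K}
A normal projective variety that is finite over an Abelian variety has a finite
\'etale cover of the form $B'\times Z$. Here, $B'$ is an Abelian variety, and $Z$
is a normal projective variety whose resolutions are of general type. Either
factor may be a point.
\end{fact}

\section{The Albanese envelope}

\subsection{Construction}

\begin{construction}[Albanese envelope]\label{cons:env}
In Setting~\ref{set:main}, let $V$ be a finite-dimensional, Galois-stable space
of adapted forms. The kernel of the Galois action on $V$ defines a Galois cover
$\gamma:\what X\to X$. All forms in $V$ are defined on $\what X$, and the Galois
group $G$ of $\gamma$ acts \emph{faithfully} on $V$. Choose a $G$-equivariant
resolution $\wtilde X$ of $\what X$, with natural map $\rho:\wtilde X\to X$.

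By Observation~\ref{obs:pull}, we can view $V$ as a space of one-forms on
$\Alb(\wtilde X)$. Let $A$ be the quotient of $\Alb(\wtilde X)$ by the largest
Abelian subvariety on which all these forms vanish. We call
\[
a:\wtilde X\to A
\]
the \emph{Albanese envelope} of $V$. The forms in $V$ descend to $A$, and the image
of $a$ is not contained in a translate of a proper Abelian subvariety. The group
$G$ acts on $A$ by affine automorphisms, and $a$ is equivariant.
\end{construction}

In Hodge-theoretic terms, $H^1(A,\bQ)$ is the smallest rational Hodge
substructure of $H^1(\wtilde X,\bQ)$ whose $(1,0)$-part contains $V$. By contrast,
the Albanese of a cover in \cite{KR2} yields a substructure whose $(1,0)$-part
consists of adapted forms.

\begin{obs}[No compact leaves]\label{obs:leaf}
If all forms in $V$ vanish on the smooth locus of an irreducible subvariety
$Z\subseteq A$, then $Z$ is a point. Indeed, they then vanish on the Abelian
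subvariety generated by $Z-Z$, which is trivial by construction.
\end{obs}

The curves in $\wtilde X$ on which $V$ vanishes are therefore exactly the curves
contracted by $a$. The following definition thus agrees with the one given in the
introduction.

\begin{defn}[Enough adapted forms]\label{def:enough}
The pair $(X,D)$ has \emph{enough adapted forms} if there is a space $V$ whose
Albanese envelope $a$ is generically finite onto its image.
\end{defn}

\subsection{Ramification over $\cC$-curves}

Maintain Construction~\ref{cons:env}. For $g\in G\setminus\{1\}$, consider the
morphism
\[
a_g:=a-a\circ g:\wtilde X\to A.
\]
It is not constant, because $g$ acts non-trivially on $V$. Choose a proper
algebraic subset $\Xi_0\subsetneq X$ that contains $\supp D$ and all the sets
$\rho(a_g^{-1}(0))$, and over whose complement $\rho$ is finite and \'etale. Fix an
ample line bundle $L_A$ on $A$, with a positively curved metric.

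\begin{setting}[Lifting a $\cC$-curve]\label{set:lift}
Let $\pi:\Sigma\to\bC$ be as above and let $f:\Sigma\to X$ be a $\cC$-curve that is
not contained in $\Xi_0$. Choose a component $\wtilde\Sigma$ of the normalization
of $\Sigma\times_X\what X$. The map $\sigma:\wtilde\Sigma\to\Sigma$ is Galois, with
group $H\subseteq G$, and $f$ lifts to an $H$-equivariant map
$\wtilde f:\wtilde\Sigma\to\wtilde X$. Let $I\subseteq H\setminus\{1\}$ be the set of
elements that have a fixed point on $\wtilde\Sigma$.
\end{setting}

\begin{prop}[Ramification of the lift]\label{prop:ram}
In Setting~\ref{set:lift}, the following holds for every $\delta>0$,
\[
N_{\pi\circ\sigma}(r)\le(1+|G|^2)\cdot N_\pi(r)
+\delta\sum_{g\in I}T(r,a_g\circ\wtilde f,L_A)+O(\log r)\quad\|.
\]
\end{prop}
\begin{proof}
For $g\in I$, let $S_g\subset\wtilde\Sigma$ be the reduced divisor of fixed points.
We have $N_{\pi\circ\sigma}=N_\pi+N(\cdot,\ram\sigma)$ and
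$\ram\sigma\le|G|\sum_{g\in I}S_g$. Fix $g\in I$ and write $u=a_g\circ\wtilde f$.
It suffices to show that, for every $\delta>0$,
\begin{equation}\label{eq:Sg}
N(r,S_g)\le N_\pi(r)+\delta\,T(r,u,L_A)+O(\log r)\quad\|.
\end{equation}
The map $u$ vanishes on $S_g$. By choice of $\Xi_0$, it does not vanish
identically, so it is not constant.

If $\omega\in V$, then Observation~\ref{obs:pull} shows that $\wtilde f^*\omega$ is
a holomorphic section of $\sigma^*\Omega^1_\Sigma$. The element $g$ acts trivially
on the fibres of this bundle over $S_g$. Consequently,
$u^*\omega=\wtilde f^*\omega-g^*\wtilde f^*\omega$ vanishes on $S_g$, as a section
of $\sigma^*\Omega^1_\Sigma$.

\subsubsection*{Case 1: Some $u^*\omega$ is non-zero}
Write $u^*\omega=\varphi\cdot d(\pi\circ\sigma)$. Then
$S_g\le\operatorname{div}\varphi+\sigma^*\ram\pi$. Let $\mu(r)$ be the mean of
$|\varphi|^2$ over $\partial\wtilde\Sigma(r)$. Jensen's formula and concavity of the
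logarithm give
\[
N(r,S_g)\le N_\pi(r)+\tfrac12\log\mu(r)+O(1).
\]
Since $i\,\omega\wedge\overline\omega$ is bounded by a multiple of $c_1(L_A)$, we have
\[
\int_1^r\Bigl(\int_0^t\mu(s)\,s\,ds\Bigr)\frac{dt}t=O\bigl(T(r,u,L_A)\bigr).
\]
Two applications of Borel's growth lemma now show that
$\log\mu(r)\le O(\log^+T(r,u,L_A)+\log r)\ \|$. This implies \eqref{eq:Sg}.

\subsubsection*{Case 2: All $u^*\omega$ are zero}
Let $Z\subseteq A$ be the Zariski closure of the image of $u$, and let
$k=\dim Z\ge1$. Identify a neighbourhood of $0\in A$ with one in $\Lie A$, and let
$W\subseteq\Lie A$ be the annihilator of $V$. Near every point of $S_g$, the map
$u$ takes its values in one and the same reduced germ $\Gamma=(Z\cap W,0)$.
Observation~\ref{obs:leaf} implies that $\dim\Gamma\le k-1$.

Fix an integer $M>1/\delta$. As $m\to\infty$, the dimension of
$\mathscr O_\Gamma/\mathfrak m^{Mm}$ is $O(m^{k-1})$, while $h^0(Z,L_A^m)$ grows like
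$m^k$. For large $m$, there is thus a non-zero section $s\in H^0(Z,L_A^m)$ whose
restriction to $\Gamma$ lies in $\mathfrak m^{Mm}$. The section $u^*s$ is non-zero
and vanishes to order at least $Mm$ along $S_g$. The First Main Theorem gives
\[
Mm\cdot N(r,S_g)\le m\cdot T(r,u,L_A)+O(1),
\]
and \eqref{eq:Sg} follows.
\end{proof}

\section{A Second Main Theorem}

\begin{thm}[Second Main Theorem]\label{thm:smt}
In Setting~\ref{set:main}, assume that $(X,D)$ has enough adapted forms. Let $E$
be a reduced divisor such that $\lceil D\rceil+E$ is reduced and snc. Let $L$ be
ample and $\varepsilon>0$. Then, there are $\alpha>0$ and a proper algebraic subset
$\Xi\subsetneq X$ such that, for every $\pi:\Sigma\to\bC$ and every $\cC$-curve
$f:\Sigma\to X$ not contained in $\Xi$,
\[
T(r,f,K_X+D+E)\le N\bigl(r,(f^*E)_{\rm red}\bigr)+\alpha N_\pi(r)
+\varepsilon T(r,f,L)+O(\log r)\quad\|.
\]
\end{thm}
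\begin{proof}
Choose $V$ as in Definition~\ref{def:enough}, so that $\wtilde X$ has maximal
Albanese dimension. We may assume that
$\wtilde E=\rho^*(\lceil D\rceil+E)_{\rm red}$ is snc. Let $\wtilde L$ be ample on
$\wtilde X$. By the logarithmic ramification formula and by Kodaira's lemma, the
classes
\[
K_{\wtilde X}+\wtilde E-\rho^*(K_X+\lceil D\rceil+E)
\quad\text{and}\quad k\rho^*L-\wtilde L
\]
contain effective divisors, for some $k>0$. Apply Fact~\ref{fact:Y} to
$(\wtilde X,\wtilde E,\wtilde L)$, with $\varepsilon/2k$ in place of $\varepsilon$,
and let $\alpha'$ be the resulting constant. Let $\Xi$ be the union of $\Xi_0$, $E$,
and the images in $X$ of the exceptional set and of the two effective divisors.
With the notation of Setting~\ref{set:lift}, we obtain
\begin{multline*}
T(r,f,K_X+\lceil D\rceil+E)\le N\bigl(r,(\wtilde f^*\wtilde E)_{\rm red}\bigr)
+\alpha'N_{\pi\circ\sigma}(r)\\
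+\tfrac\varepsilon2T(r,f,L)+O(\log r)\quad\|.
\end{multline*}
Because $f$ is a $\cC$-curve,
\[
N\bigl(r,(\wtilde f^*\wtilde E)_{\rm red}\bigr)
\le N\bigl(r,(f^*E)_{\rm red}\bigr)+\sum\tfrac1{m_i}T(r,f,D_i)+O(1).
\]
Finally, $T(r,a_g\circ\wtilde f,L_A)\le c\cdot T(r,f,L)+O(1)$, where $c$ does not
depend on $f$. Proposition~\ref{prop:ram}, with $\delta$ sufficiently small,
completes the proof.
\end{proof}

\begin{cor}[Height bound]\label{cor:height}
If in addition $K_X+D$ is big, then there are $\alpha$ and $\Xi\subsetneq X$ such
that every $\cC$-curve not contained in $\Xi$ satisfies
\[
T(r,f,L)\le\alpha N_\pi(r)+O(\log r)\quad\|.
\]
\end{cor}
\begin{proof}
Take $E=0$, choose a rational $\varepsilon>0$ such that $K_X+D-2\varepsilon L$ is
$\bQ$-linearly equivalent to an effective divisor, and add the support of that
divisor to $\Xi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

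Take $\Xi$ from Corollary~\ref{cor:height}. It contains $\supp D$. If $f$ is a
non-constant $\cC$-entire curve outside of $\Xi$, then so is $f\circ\exp$. The
latter is periodic, so its characteristic function grows at least linearly. This
contradicts Corollary~\ref{cor:height} and proves Item~(\ref{B1}).

For Item~(\ref{B2}), write $g=g(C)$ and choose a non-constant morphism $C\to\bP^1$
of degree at most $g+1$. Let $F\to\bP^1$ be a double cover by an elliptic curve,
and let $C'$ be a component of the normalization of $C\times_{\bP^1}F$. The map
$C'\to C$ has degree at most two and at most $4(g+1)$ branch points. It follows
that
\[
\deg\ram(C'\to F)=2g(C')-2\le8(g+1).
\]
Let $\Sigma$ be a component of $C'\times_F\bC$. It is an unramified Galois covering
of $C'$, and its group is a lattice in $\bC$. For the induced $\cC$-curve
$f_\Sigma:\Sigma\to X$, there is hence one constant $c_0>0$ such that
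\[
T(r,f_\Sigma,L)=(c_0\deg_{C'}L+o(1))\,r^2
\quad\text{and}\quad
N_\pi(r)=\bigl(c_0(2g(C')-2)+o(1)\bigr)\,r^2.
\]
Corollary~\ref{cor:height} gives $\deg f^*L\le\deg_{C'}L\le8\alpha(g+1)$. \qed

\section{Campana's conjecture}

\subsection{Proof of Theorem~\ref{thm:A}}\label{sec:pfA}

Assume (\ref{A4}). Then $\kappa(X)=0$, so $X$ is special by
\cite[Thm.~5.1]{Cam04}. Abelian varieties contain dense entire curves, and these
lift through birational maps. This gives (\ref{A3}), which implies (\ref{A2}). It
remains to show that each of (\ref{A1}) and (\ref{A2}) implies (\ref{A4}).

\subsection*{Step 1: Setup}

Choose $V$ as in Definition~\ref{def:enough} and use the notation of
Construction~\ref{cons:env}. Let $\wtilde X\to Y\to A$ be the Stein factorization
of $a$. The variety $Y$ is normal and birational to $\what X$, and $G$ acts on it.
We denote the finite map $Y\to A$ again by $a$. Fix a dense, $G$-stable open subset
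$Y^\circ\subseteq Y$ that is identified with an open subset of $\what X$ on which
$\gamma$ is \'etale.

Fact~\ref{fact:K} gives an \'etale cover $Y'=B'\times Z\to Y$. By the rigidity lemma,
the induced map $Y'\to A$ has the form
\[
(b,z)\mapsto\iota(b)+c(z),
\]
where $\iota$ is a group morphism. Set $B=\iota(B')$. Since $Y'\to A$ is finite,
$\iota$ is an isogeny onto $B$, and the map $Z\to A/B$ is finite. Any resolution
$\wtilde Z$ of $Z$ is therefore of general type and maximal Albanese dimension.
Write $p=\dim Z$.

Every $v\in\Lie B$ defines a vector field on $Y'$. This field is determined by its
image $v$ in $A$, and hence descends to a vector field $\xi_v$ on $Y$. Conversely,
$Z$ has no non-zero vector fields, so all vector fields on $Y$ are of this form. In
particular, the linear action of $G$ on $\Lie A$ preserves $\Lie B$.

\subsection*{Step 2: Inertia}

Call an element $g\in G$ of order $m>1$ an \emph{inertia element} if there are a
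primitive $m$th root of unity $\zeta$ and a holomorphic arc $y(t)$ in $Y$ that meets
$Y^\circ$ and satisfies
\[
g\cdot y(t)=y(\zeta t).
\]
Generators of the inertia groups of ramification divisors of $\gamma$ are inertia
elements. So are the elements of the set $I$ in Setting~\ref{set:lift}, if $f$ is
Zariski dense.

\begin{claim}[Inertia acts trivially on $B$]\label{claim:inertia}
Every inertia element $g$ acts trivially on $\Lie B$.
\end{claim}
\begin{proof}
Let $v\in\Lie B$ be an eigenvector, $g_*v=\zeta^kv$, where $0<k<m$. For small
$\varepsilon\ne0$, the arc
\[
y_1(t):=\exp(\varepsilon t^k\xi_v)\cdot y(t)
\]
still meets $Y^\circ$, and it satisfies $g\cdot y_1(t)=y_1(\zeta t)$. The images of
$y$ and $y_1$ under the $G$-invariant rational map $Y\dashrightarrow X$ are therefore
holomorphic arcs in the variable $t^m$. Since $D=0$, both are $\cC$-curves. For
every $\omega\in V$, Observation~\ref{obs:pull} shows that $y^*\omega$ and
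$y_1^*\omega$ are bounded multiples of $d(t^m)$. On the other hand,
$a\circ y_1=a\circ y+\varepsilon t^kv$, so that
\[
y_1^*\omega-y^*\omega=\varepsilon\,\omega(v)\,d(t^k).
\]
As $k<m$, it follows that $\omega(v)=0$.

The eigenvectors considered here span the Lie algebra of the Abelian subvariety
$(1-g_*)B\subseteq A$. All forms in $V$ vanish on this subvariety, so it is trivial
by Observation~\ref{obs:leaf}.
\end{proof}

\subsection*{Step 3: Entire curves}

\begin{claim}\label{claim:curve}
If $X$ contains a Zariski dense entire curve $f$, then $p=0$.
\end{claim}
\begin{proof}
Assume that $p>0$. Replacing $f$ by $f\circ\exp$, we may assume that $f$ is periodic.
Use Setting~\ref{set:lift}, with $\Sigma=\bC$ and $\pi$ the identity. On a finite
unramified covering $\Sigma'$ of $\wtilde\Sigma$, the curve lifts to $Y'$. Projection
yields a Zariski dense curve $h:\Sigma'\to\wtilde Z$. We take $\Sigma'$ to be a
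component of the fibre product with $Y'$. A multiple of the period of $f$ then lifts
to an automorphism of $\Sigma'$ that preserves $h$. If $L$ is ample on $\wtilde Z$,
it follows that $T(r,h,L)$ grows at least linearly.

Let $g\in I$. By Claim~\ref{claim:inertia}, the morphism $a-a\circ g$ is annihilated
by all the $\xi_v$. Its pull-back to $Y'$ therefore factors via $Z$, and
\[
T(r,a_g\circ\wtilde f,L_A)=O\bigl(T(r,h,L)\bigr).
\]
The ramification counting functions of $\Sigma'$ and $\wtilde\Sigma$ over $\bC$ agree.
Apply Corollary~\ref{cor:height} to $(\wtilde Z,0)$, and then use
Proposition~\ref{prop:ram} with $\delta$ small. We find that
\[
T(r,h,L)\le\alpha N_\sigma(r)+O(\log r)\le\tfrac12T(r,h,L)+O(\log r)\quad\|,
\]
which is absurd.
\end{proof}

\subsection*{Step 4: A Bogomolov sheaf}

Assume in this step that $p>0$. The vector fields $\xi_v$ span a $G$-invariant
distribution of corank $p$, which descends to a dense open subset of $X$. Let
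$\sL\subseteq\Omega^p_X$ be the saturated, and hence invertible, subsheaf that
generically equals the determinant of its conormal bundle.

\begin{claim}\label{claim:bog}
We have $\kappa(\sL)\ge p$. In particular, $X$ is not special.
\end{claim}
\begin{proof}
Let $R=\sum R_j$ be the reduced branch divisor of $\gamma$, and let
$\gamma':X'\to X$ be the normalization of $X$ in $\bC(Y')$. Since $Y$ is projective
and $Y'\to Y$ is \'etale, no divisorial valuation of $\bC(Y)$ ramifies in $\bC(Y')$.
The branch divisor of $\gamma'$ is therefore again $R$. Away from a set of
codimension two, we have
\[
\Omega^p_{X'}\subseteq\gamma'^*\Omega^p_X(\log R)\subseteq\gamma'^*\bigl(\Omega^p_X(R)\bigr).
\]
Pluricanonical forms on $\wtilde Z$ thus pull back to sections of powers of
$\gamma'^*(\sL(R))$. This shows that $\kappa(\sL(R))\ge p$.

It remains to find, for every $j$, a non-zero section of $\gamma^*\sL$ that vanishes
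along a prime divisor $\what R_j$ over $R_j$. The product of the norms of these
sections will then show that $\sL^{\otimes k}(-R)$ is effective for some $k$, so
that $\kappa(\sL)\ge\kappa(\sL(R))$.

Let $U\subseteq H^0(A,\Omega^1_A)$ be the annihilator of $\Lie B$. Since $Z\to A/B$ is
finite, $U$ generically spans the conormal bundle of the distribution. Let
$\mathscr N\subseteq\gamma^*\Omega^1_X$ be the saturation of the subsheaf generated by
$V\cap U$, and let $e$ be its rank.

Consider any ramification divisor $\what R\subset\what X$, with inertia group
$\langle g\rangle$ of order $m$. Near a general point of $\what R$, choose coordinates
in which $\gamma$ reads $(t,x_2,\dots,x_n)\mapsto(s,x_2,\dots,x_n)$, with $s=t^m$. As
$G$ acts faithfully on $V$, there is an $\omega\in V$ such that
\[
\eta_{\what R}:=\omega-g^*\omega\ne0.
\]
Claim~\ref{claim:inertia} shows that $\eta_{\what R}\in V\cap U$. Since $g$ fixes
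$\what R$ pointwise, $\eta_{\what R}$ vanishes along $\what R$ as a section of
$\gamma^*\Omega^1_X$. Being closed, it can be written as $d(t^lw)$, where $l\ge1$ and
where $w$ is a unit, the point being general. Then
\[
t^{m-l}\eta_{\what R}=\frac{lw+t\,\partial_tw}m\,ds+s\sum_{i\ge2}\partial_{x_i}w\,dx_i.
\]
This form is nowhere zero near the point, and hence part of a local basis of
$\mathscr N$. It also lies in $s\cdot\gamma^*\Omega^1_X(\log R)$. At general points of
$\what R$, we therefore have
\begin{equation}\label{eq:det}
\det\mathscr N\subseteq s\cdot\gamma^*\Omega^e_X(\log R).
\end{equation}

Now fix $j$. Complete $\omega_1:=\eta_{\what R_j}$ to a generic basis
$\omega_1,\dots,\omega_e\in V\cap U$ of $\mathscr N$. The wedge product of these forms is
a section of $\det\mathscr N$ that vanishes along $\what R_j$. Choose
$\beta_{e+1},\dots,\beta_p\in U$ such that
\[
\Theta:=\omega_1\wedge\dots\wedge\omega_e\wedge\beta_{e+1}\wedge\dots\wedge\beta_p\ne0.
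\]
In codimension one, the $\beta_i$ are sections of $\gamma^*\Omega^1_X(\log R)$. Since
$s\cdot\Omega^p_X(\log R)\subseteq\Omega^p_X$, Inclusion~\eqref{eq:det} shows that
$\Theta$ is a regular section of $\gamma^*\Omega^p_X$ in codimension one, and that it
vanishes along $\what R_j$. It lies generically in $\gamma^*\sL$, and is hence the
required section.
\end{proof}

\subsection*{Step 5: Conclusion}

If (\ref{A1}) or (\ref{A2}) holds, then Claims~\ref{claim:curve} and \ref{claim:bog}
give $p=0$. The image of $a$ is then a translate of $B$, so that $B=A$. The map
$Y\to A$ is an intermediate cover of the isogeny $B'\to A$, and $Y$ is therefore an
Abelian variety. By Claim~\ref{claim:inertia}, an inertia element would act trivially
on $\Lie A$, and hence on $V$. Since the action on $V$ is faithful, there are no
inertia elements. The cover $\gamma$ is thus unramified in codimension one, and
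\'etale by purity of the branch locus. This proves (\ref{A4}). \qed

\subsection{Proof of Corollary~\ref{cor:A}}

In Case~(\ref{cA1}), write the Higgs field locally as $\sum\theta_i\,dx_i$, with
commuting holomorphic matrices $\theta_i$. Their joint eigenvalues are locally
bounded, and define a finite Galois-stable set of adapted forms. The restriction of
the Higgs field to a curve is nilpotent if all these forms vanish on it.
Theorem~\ref{thm:A} therefore applies.

In Case~(\ref{cA2}), let $\sL$ be the saturation of the subsheaf. Its numerical
dimension $\nu(\sL)$ is zero or one. If $\nu(\sL)=1$, then
Pereira--Rousseau--Touzet \cite{PRT} have shown that $X$ is not special and contains
no Zariski dense entire curve. If $\nu(\sL)=0$, then $\kappa(\sL)=0$ by Touzet
\cite{Tou}. An $m$th root of a non-zero section of $\sL^{\otimes m}$ is then an adapted
form with the same kernel as $\sL$, and Theorem~\ref{thm:A} applies. \qed

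\section{Examples}

\subsection{Proof of Theorem~\ref{thm:C}}

\subsubsection*{Step 1: Construction}

Let $A=\bC^{n+q}/\Lambda$ be a simple Abelian variety, and let $W\subset\Lie A$ be a
subspace of dimension $n$, with annihilator $W^\perp\subset H^0(A,\Omega^1_A)$. Let $L$
be the pull-back of a sufficiently ample line bundle on $A/\pm1$. The odd sections of
$L$ vanish on $A[2]$. Consider those whose differential vanishes on $W$ at every point
of $A[2]$. By Serre's theorem on $A/\pm1$, these sections have no further common zeros,
and their differentials span $W^\perp$ at each point of $A[2]$.

By Bertini, $q$ general sections of this kind cut out a smooth, symmetric $n$-fold
$Y\subset A$ that contains $A[2]$ and has tangent space $W$ there. The Lefschetz
theorem shows that $Y$ is connected, with $\pi_1(Y)=\Lambda$. Let $\what X$ be the
blow-up of $Y$ in $A[2]$. The involution $-1$ fixes exactly the exceptional divisors,
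so $X:=\what X/\pm1$ is smooth.

The manifold $X$ is the quotient of the universal covering of $\what X$ by the group
$\Lambda\rtimes\{\pm1\}$. This group is generated by the involutions
$v\mapsto\lambda-v$, and each of them has fixed points, over $\lambda/2$. It follows
from \cite{Arm} that $X$ is simply connected.

\subsubsection*{Step 2: The adapted forms}

Let $\omega$ be an adapted form on any cover of $X$. We may assume that the cover
dominates $\what X$. Let $\what Y$ be the normalization of $Y$ in its function field.
Since $Y\setminus A[2]\to X$ is \'etale, $\omega$ is a section of the pull-back of
$\Omega^1_Y$ to $\what Y$, away from a finite set. By normality, it is a section
everywhere. Let $\tau:M\to Y$ be a resolution of $\what Y$, and consider the sequence
\[
0\to(\tau^*L^{-1})^{\oplus q}\to H^0(A,\Omega^1_A)\otimes\mathscr O_M\to\tau^*\Omega^1_Y\to0.
\]
The bundle $\tau^*L$ is big and nef, and $n\ge2$. Kawamata--Viehweg vanishing gives
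$H^0(M,\tau^*\Omega^1_Y)=H^0(A,\Omega^1_A)$. The form $\omega$ is therefore the
restriction of a unique one-form on $A$.

Near a point of $A[2]$, write $\omega=d\ell$ with $\ell$ linear. Let $t$ be an odd local
equation for the exceptional divisor in $\what X$, so that $t^2$ is a coordinate on $X$.
If $\ell|_W\ne0$, then $\ell$ vanishes to order one along $\{t=0\}$, and $\omega$ is not
adapted. If $\ell|_W=0$, then $\ell$ is divisible by $t^2$. Being odd, it is divisible by
$t^3$, and $\omega$ is adapted. The space of all adapted forms is thus $W^\perp$, and
$q^+(X,0)=q$.

\subsubsection*{Step 3: Conclusion}

The Albanese of a cover of $(X,0)$ is an Abelian variety whose one-forms pull back
injectively to adapted forms, \cite[Def.~5.2 and Prop.~5.4]{KR2}. On a suitable $M$ as
above, it defines a rational Hodge substructure of $H^1(M,\bQ)$ whose $(1,0)$-part lies
in $W^\perp$. This is a proper substructure of $H^1(A,\bQ)$, and it vanishes because $A$
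is simple. Hence $q^+_{\Alb}(X,0)=0$.

For the same reason, the Albanese envelope of $W^\perp$ is the natural map
$\what X\to A$, so $X$ has enough adapted forms. As $K_Y$ is ample, we have $p=n$ in the
notation of Section~\ref{sec:pfA}. Claim~\ref{claim:bog} then says that $K_X$ is big. \qed

\subsection{A special pair}

The proof of Claim~\ref{claim:inertia} uses that $D=0$. The following pair shows what
can happen otherwise.

\begin{construction}\label{cons:kummer}
Let $F=\bC/\Lambda$ be an elliptic curve. Choose $\lambda\in\bC$ such that
$\omega=dx-\lambda\,dy$ vanishes on no elliptic curve in $F\times F$. This excludes
countably many values, among them $\lambda=0$. Consider the smooth Kummer surface of
$F\times F$. Centring $x$ and $y$ at a two-torsion point, the functions
\[
s=x^2\quad\text{and}\quad v=(x-\lambda y)/x
\]
are coordinates on a chart in which the exceptional curve is $\{s=0\}$. Let $S$ be the
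blow-up of the Kummer surface in the sixteen points $s=v=0$. Write $F_i$ for the new
exceptional curves and $E_i$ for the strict transforms of the old ones. Set
$\Delta=\frac12\sum E_i$. The first projection induces a morphism $S\to F/\pm1=\bP^1$.
\end{construction}

\begin{prop}[Strict inequality for a special pair]\label{prop:kummer}
The pair $(S,\Delta)$ has Kodaira dimension zero and enough adapted forms. It satisfies
$q^+(S,\Delta)=1$ and $q^+_{\Alb}(S,\Delta)=0$.
\end{prop}
\begin{proof}
The divisor $K_S+\Delta=\sum(F_i+\frac12E_i)$ is effective and contractible, so its
Kodaira dimension is zero. An adapted form is a section of the trivial bundle
$\Omega^1_{F\times F}$ on a cover of $F\times F$, away from finitely many points. It is
hence a constant form. Constant forms are adapted along the $E_i$. Along $F_i$, we have
coordinates $s$ and $w=v/s$, and
\[
dx=d(s^{1/2}),\qquad\omega=d(s^{3/2}w).
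\]
The adapted forms are therefore exactly the multiples of $\omega$. By choice of
$\lambda$, the line $\bC\omega$ is not the $(1,0)$-part of a rational Hodge substructure,
and its envelope is $F\times F$.
\end{proof}

\begin{prop}[Pairs with enough adapted forms are universal]\label{prop:sharp}
Let $X_0$ be a projective manifold with a Zariski dense entire curve. Then, there is a
pair $(X,D)$ as in Setting~\ref{set:main} that has enough adapted forms, contains a
Zariski dense $\cC$-entire curve, and admits a surjection $X\to X_0$.
\end{prop}

If $X_0$ is not special, then neither is $(X,D)$, because Bogomolov sheaves pull back.

\begin{proof}
We first show that every non-constant $h:\bC\to\bP^1$ lifts to $S\setminus\supp\Delta$.
Let $\Sigma$ be the normalization of $\bC\times_{\bP^1}F$, possibly disconnected. It
comes with an involution and an odd map $x:\Sigma\to F$. Interpolating on the Stein curve
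$\Sigma$ and taking odd parts, we find an odd holomorphic function $y:\Sigma\to\bC$ with
the following properties.
\begin{itemize}
\item At each fixed point of the involution, $x-\lambda y$ is divisible by $x^3$. Here,
$x$ is centred at its value.
\item At every other point where $x\in F[2]$, we have $y\notin\frac12\Lambda$.
\end{itemize}
The pair $(x,y)$ descends to a lift $\bC\to S$ of $h$. This lift avoids the $E_i$, because
$w=(x-\lambda y)/x^3$ is finite at the fixed points. We can also prescribe the values of
the lift on any discrete set that $h$ maps away from the branch points of $F\to\bP^1$.

Let $n=\dim X_0$. After blowing up, there is a generically finite morphism
$X_0\to(\bP^1)^n$. Compose it with a general element of $\mathrm{PGL}_2^n$ and set
\[
X:=X_0\times_{(\bP^1)^n}S^n.
\]
Let $D$ be the sum of the pull-backs of $\Delta$ from the $n$ factors. By Kleiman's
transversality theorem, $X$ is smooth and $(X,D)$ is as in Setting~\ref{set:main}. The map
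$X\to S^n$ is generically finite, so the $n$ pull-backs of $\omega$ show that $(X,D)$ has
enough adapted forms.

Let $f:\bC\to X_0$ be Zariski dense. Fix a countable field $k$ over which the varieties and
morphisms above are defined. Inductively, choose $z_j\in\bC$ with $|z_j|>j+|z_{j-1}|$, and
points $P_j\in X$ over $f(z_j)$ that are generic over $k(P_1,\dots,P_{j-1})$. Every tuple
$(P_1,\dots,P_m)$ is then generic in $X^m$, so the $P_j$ are Zariski dense. Applying the
first paragraph to each factor, we obtain a lift of $f$ to $X\setminus\supp D$ that passes
through all the $P_j$.
\end{proof}

\section{Problems and open questions}

\subsection{Rational points}

If a special manifold with enough adapted forms is defined over a number field, then
Theorem~\ref{thm:A} shows that its rational points are potentially dense. The converse
would follow from arithmetic versions of Fact~\ref{fact:Y} and
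Proposition~\ref{prop:ram}. We cannot prove it even for the manifolds of
Theorem~\ref{thm:C}, whose rational points lift to varying quadratic twists of $Y$.

\subsection{Infinite irregularity}

In our examples, $q^+$ is finite. Is there a pair with $q^+=\infty$ and
$q^+_{\Alb}<\infty$? If not, then the criterion of \cite{KR2} for the existence of an
Albanese could be stated in terms of differentials alone.

\end{document}
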